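# Channel Upgrading and Degrading without the Curse of Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar code construction and density evolution repeatedly replace a channel with $q$ inputs by a better or a worse channel with only $L$ outputs. If the two channels must be related by processing of the output, the change in mutual information is of order $L^{-2/(q-1)}$ in the worst case, so $L$ must be exponential in $q$. We show that this obstacle disappears in the less noisy order, which is all that these applications require. We give a randomized algorithm that upgrades any channel in this order at a cost of $q/\sqrt L$, up to logarithmic factors. We prove that this law is optimal for $q^2\le L\le q^{O(1)}$. A companion algorithm degrades any channel at cost $\gamma$ with about $q^3/\gamma^2$ outputs. As a result, density evolution can be carried out with guaranteed bounds in time polynomial in the alphabet size and the number of iterations. For polar codes with memory, each synthetic channel can be bounded from both sides, with a small average gap, in time polynomial in the alphabet size, the number of states, and the logarithm of the code length.

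## I. Introduction

To construct a polar code [1] of length $N$, one must evaluate synthetic channels whose output alphabets are exponential in $N$. The standard method, due to Tal and Vardy [2], follows the polarization recursion and cuts the output alphabet down to $L$ letters after every step. Degrading at each step gives lower bounds on the mutual informations, and upgrading gives upper bounds. Density evolution for LDPC codes [3] is computed in much the same way.

The method works well for binary inputs, but many settings call for a large input alphabet. In particular, when the channel or the source has memory [4], the input of the channel to be approximated includes two hidden states. With $r$ symbols and state set $\mathcal S$, the input alphabet has size $q=r|\mathcal S|^2$.

The cost of approximation for general $q$ was studied in [5]–[11]. Kartowsky and Tal [8] showed that degrading can be done at a cost of $O(L^{-2/(q-1)})$ in mutual information. Ordentlich and Tal [10] obtained the same power law for upgrading, by the one-hot reduction of [9]. Constants for binary symmetric-output channels were recently sharpened in [12]. The exponent is optimal for degrading [11] and for upgrading [8]. Thus, halving the cost requires multiplying $L$ by about $2^{(q-1)/2}$. Tal [11] concluded that any construction which degrades after each step is impractical already for moderate $q$, and that the same holds for LDPC codes.

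These lower bounds assume that one channel is obtained by processing the output of the other. A construction algorithm never performs this processing. It needs only an order between channels that implies an inequality between mutual informations and is preserved by the recursion. The less noisy order [13] has both properties [16], [17].

The main contribution of this paper is to show that the less noisy order removes the exponential dependence on $q$, and to find the law that replaces it. Every channel can be upgraded at cost $\tilde O(q/\sqrt L)$, simultaneously for all input distributions (Theorem 3). This is optimal in both $q$ and $L$, up to the logarithmic factors hidden by $\tilde O$ (Theorem 4). Every channel can also be degraded at cost $\tilde O(\sqrt{q^3/L})$ (Theorem 9). Even for fixed $q\ge6$, these bounds beat the worst-case lower bounds of [8], [11] as $L$ grows.

As a second contribution, we obtain polynomial-time algorithms for density evolution (Theorem 11) and for polar code construction with large alphabets and memory (Theorem 12). Plain Monte Carlo simulation also handles large alphabets. However, it spends time exponential in the depth of the recursion on each sample, and it cannot resolve exponentially small quantities.

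Several ingredients come from earlier work.

- Less noisy comparisons were used for binary density evolution by Gu, Roozbehani and Polyanskiy [18].
- Our upgrading step keeps some heavy columns for each pair of inputs and halves the rest at random. This adapts the directed hypergraph sparsifier of Oko, Sakaue and Tanigawa [19], which builds on Koutis and Xu [20]. Our analysis uses Maurey's empirical method [21].
- Our degrading step samples by leverage scores [22].
- Bhattacharyya, Cormode, Fu and Meel [23] recently estimated total variation distances by applying $\ell_1$ sparsification at each gate of a circuit; see also Fu [24]. Their errors add up over all nodes of the underlying tree, which would number about $N$ here. An exact order relation avoids this accumulation.

Our algorithms are randomized, and they do not verify the order relation. It holds with probability $1-\delta$, at a cost polynomial in $\log(1/\delta)$. We do not give a deterministic version, and we do not know whether the factor $q^3$ for degrading is optimal. The constants have not been optimized.

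Section II gives the setting, and Section III restates it in terms of estimation errors. The upgrading algorithm is presented in Section IV and analyzed in Section V. Section VI proves its optimality. Section VII treats degrading, and Section VIII contains the applications.

## II. Setting

All alphabets are finite and all logarithms are natural. The input alphabet is $\mathcal X=\{1,\dots,q\}$, with $q\ge2$. We identify a channel $W:\mathcal X\to\mathcal Y$ with the list of its nonzero columns $w=(W(y|x))_{x\in\mathcal X}$. These sum to the all-ones vector $\mathbf 1$. We write $\bar w=\frac1q\sum_xw_x$, so that $\sum_w\bar w=1$. The unit vectors are $\mathbf e_x$, and $h_2$ is the binary entropy function.

Let $Y$ and $Z$ be the outputs of channels $W$ and $Q$ on input $X$. We say that $Q$ is *less noisy* than $W$, and write $W\preceq Q$, if
$$I(M;Y)\le I(M;Z)$$
for every joint distribution of $X$ and an auxiliary variable $M$. This holds in particular when $W$ is obtained by processing the output of $Q$. From now on, upgrading $W$ means finding $Q\succeq W$, and degrading $W$ means finding $Q\preceq W$. In both cases the cost is $|I(P_X,Q)-I(P_X,W)|$, and $Q$ must have at most $L$ outputs.

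Let $W^{[\epsilon]}$ be the channel that outputs $Y$ and, independently with probability $\epsilon$, also reveals $X$. Then
$$I(P_X,W^{[\epsilon]})-I(P_X,W)=\epsilon H(X|Y)\le\epsilon\log q. \tag{1}$$

Running times count operations on real numbers, including logarithms and uniform random draws. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. Throughout, $0<\delta\le1/2$.

## III. MMSE Representation

For an input distribution $p$ and $f\in\mathbb R^q$, let
$$\operatorname{mmse}_W(f;p)=\mathbb E\operatorname{Var}(f_X|Y).$$
For strictly positive $p$ and a vector $v$ with $\sum_xv_x=0$, let
$$\chi_W(v;p)=\sum_w\frac{\langle v,w\rangle^2}{\langle p,w\rangle}.$$
The following lemma is known [14], [15]. We include the short proof.

**Lemma 1.** *Let $\Delta(p)=I(p,Q)-I(p,W)$. The following are equivalent:*

1. *$W\preceq Q$;*
2. *$\Delta$ is concave;*
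3. *$\chi_W(v;p)\le\chi_Q(v;p)$ for all $v$ and $p$;*
4. *$\operatorname{mmse}_Q(f;p)\le\operatorname{mmse}_W(f;p)$ for all $f$ and $p$.*

*If they hold, then for every $(M,X)$,*
$$0\le I(M;Z)-I(M;Y)\le\Delta(P_X). \tag{2}$$

*Proof.* We have $I(M;Z)-I(M;Y)=\Delta(P_X)-\mathbb E\,\Delta(P_{X|M})$, so 1) and 2) are equivalent. The second derivative of $I(p,W)$ in direction $v$ is $-\chi_W(v;p)$, which gives the equivalence with 3). For $v_x=p_x(f_x-\mathbb Ef_X)$ we have $\operatorname{Var}f_X=\chi_W(v;p)+\operatorname{mmse}_W(f;p)$. This and continuity in $p$ give the equivalence with 4).

Finally, a concave $\Delta$ is nonnegative, because it vanishes at the vertices of the simplex. This gives (2). ∎

For nonnegative vectors $a$ and $b$, define
$$e_w(a,b)=\min\{\langle a,w\rangle,\langle b,w\rangle\},\qquad e_W(a,b)=\sum_we_w(a,b).$$
Every bounded random variable $F$ satisfies
$$\operatorname{Var}F=2\int_{\mathbb R}\min\{\mathbb E(F-t)_+,\ \mathbb E(t-F)_+\}\,dt,$$
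as is seen by splitting the integral at $t=\mathbb EF$. Applying this to each posterior distribution gives
$$\operatorname{mmse}_W(f;p)=2\int_{\mathbb R}e_W(a^t,b^t)\,dt,\qquad a^t_x=p_x(f_x-t)_+,\quad b^t_x=p_x(t-f_x)_+. \tag{3}$$
The vectors $a^t$ and $b^t$ have disjoint supports. Our algorithm will approximate $e_W(a,b)$ within a factor close to $1$, for all $a$ and $b$ at once.

## IV. The Algorithm

### A. Upgrading for Bounded Range

The algorithm works with lists of nonnegative columns that need not sum to $\mathbf 1$. A list has *range* at most $\Lambda$, where $\Lambda\ge2$, if the ratio of any two nonzero entries of the same column is at most $\Lambda$.

For inputs $x,x'$, possibly equal, and an integer $j$, the *class* $(x,x',j)$ consists of the columns with $w_x>0$ and $2^j\le w_{x'}/w_x<2^{j+1}$. A column may belong to many classes. The number of nonempty classes is at most
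$$D=q^2(2\lceil\log_2\Lambda\rceil+1).$$

A *round*, applied to a list of $m\ge4D$ columns, does the following.

1. Set $k=\lfloor m/(4D)\rfloor$. Go through the classes in any order. In class $(x,x',j)$, mark the $k$ columns with the largest $w_x$ among those not yet marked. If fewer than $k$ are available, mark them all.
2. Give each unmarked column an independent uniform sign $\sigma_w$. If fewer than half of these signs are negative, reverse them all.
3. Replace each unmarked column $w$ by $(1+\sigma_w)w$, and discard the zero columns.

At most $m/4$ columns are marked, so at most $5m/8$ columns remain. The range does not increase.

Given a channel of range at most $\Lambda$ and an integer $L\ge q$, set
$$\epsilon=C_1\,q\,\sqrt{\frac{\log\Lambda}{L}}\;\log^2\frac L\delta, \tag{4}$$
where $C_1$ is a sufficiently large absolute constant. Assume that $\epsilon\le1$, which implies $L\ge8D$. The algorithm has three steps.

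1. Apply rounds until at most $L/2$ columns remain.
2. Multiply every column by $1-\epsilon/4$. Let $r_x$ be the sum of the entries in row $x$.
3. Append the columns $(1-r_x)\mathbf e_x$ for $x\in\mathcal X$, and call the result $Q$. If some $r_x$ exceeds $1$, return the identity channel instead.

**Proposition 2.** *The channel $Q$ has at most $L$ outputs, and with probability at least $1-\delta$,*
$$W\preceq Q\preceq W^{[\epsilon]}.$$

### B. Upgrading for the General Case

For $0<\eta\le1/2$, the *truncation* of $W$ at level $\eta$ is defined as follows. In each column $w$, replace every entry smaller than $\eta\bar w$ by zero. Then restore the row sums by appending multiples of the $\mathbf e_x$. The resulting channel has range at most $q/\eta$.

The general algorithm truncates at level $1/L$ and then applies Subsection A with $\Lambda=qL$. If (4) exceeds $1$, it returns the identity channel.

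**Theorem 3.** *For every channel $W$ and every $L\ge q$, the algorithm returns a channel $Q$ with at most $L$ outputs. With probability at least $1-\delta$, we have $W\preceq Q$ and, for every input distribution $P_X$,*
$$I(P_X,Q)-I(P_X,W)\le C\,\frac{q}{\sqrt L}\,\log^{7/2}\frac L\delta .$$
*The running time is $O(q^2m\log m)$, where $m=|\mathcal Y|+q$.*

No method can do substantially better.

**Theorem 4.** *For every $A\ge2$ there is $c_A>0$ such that the following holds for all sufficiently large $q$. There are $P_X$ and $W$ such that, whenever $q^2\le L\le q^A$, every $Q\succeq W$ with at most $L$ outputs satisfies*
$$I(P_X,Q)-I(P_X,W)\ge c_A\,\frac q{\sqrt L}.$$

In particular, no bound of the form $q^{O(1)}L^{-\beta}$ holds with $\beta>1/2$.

## V. Proof of Theorem 3

### A. Informal Explanation

A round leaves each $e_W(a,b)$ almost unchanged if no unmarked column carries much of it. The marking ensures this: any pair of inputs that contributes through an unmarked column contributes at least half as much through each of $k$ marked columns.

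We must also handle all $(a,b)$ together. A direct union bound over these $2q$ parameters would cost an extra factor of $q$ in the number of outputs. Instead, we show that the vector of unmarked contributions is the minimum of two convex combinations of threshold functions. Such vectors can be approximated by averages of few terms, and chaining then costs only logarithmic factors.

### B. Formal Proof

Consider one round on a list $W$ of $m$ columns, and let $\mathcal R$ be the set of unmarked columns. For nonnegative $a$ and $b$, put
$$\mu_{xx'}=\max_{w\in\mathcal R}\min\{a_xw_x,\ b_{x'}w_{x'}\}.$$

**Claim 5.** *If $e_W(a,b)=1$, then $\sum_{x,x'}\mu_{xx'}\le2/k$.*

*Proof.* Suppose that $\mu_{xx'}>0$ is attained at $w\in\mathcal R$, and let $(x,x',j)$ be the class of $w$ for this pair. Since $w$ was never marked, this class marked $k$ columns $w'$, each with $w'_x\ge w_x$. They also satisfy
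$$w'_{x'}\ge2^jw'_x\ge2^jw_x>w_{x'}/2.$$
Hence $e_{w'}(a,b)\ge\mu_{xx'}/2$ for each of them. Different pairs $(x,x')$ mark different columns, so $\frac k2\sum\mu_{xx'}\le e_W(a,b)$. ∎

Let $\mathcal T\subset\{0,1\}^{\mathcal R}$ consist of the indicator vectors of the sets $\{w\in\mathcal R:w_x>t\}$, over all $x$ and $t\ge0$. It contains the zero vector, and $|\mathcal T|\le qm+1\le m^2$.

**Claim 6.** *If $e_W(a,b)=1$, then $z=\frac k2(e_w(a,b))_{w\in\mathcal R}$ is the coordinatewise minimum of two vectors in the convex hull of $\mathcal T$.*

*Proof.* Let $\alpha_x=\sum_{x'}\mu_{xx'}$ and $\beta_{x'}=\sum_x\mu_{xx'}$. For $w\in\mathcal R$, define
$$A_w=\sum_x\min\{a_xw_x,\alpha_x\},\qquad B_w=\sum_{x'}\min\{b_{x'}w_{x'},\beta_{x'}\}.$$
We first show that $e_w(a,b)=\min\{A_w,B_w\}$. The inequality $\ge$ is clear. For the reverse, assume $e_w(a,b)>0$ and set
$$\phi_{xx'}=\frac{a_xw_x\,b_{x'}w_{x'}}{\max\{\langle a,w\rangle,\langle b,w\rangle\}}.$$
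These numbers sum to $e_w(a,b)$. They satisfy $\phi_{xx'}\le\mu_{xx'}$ and $\sum_{x'}\phi_{xx'}\le a_xw_x$. Therefore $e_w(a,b)\le A_w$. By symmetry, $e_w(a,b)\le B_w$.

Now
$$\frac k2A_w=\sum_x\frac k2\int_0^{\alpha_x}\mathbb 1\{a_xw_x>t\}\,dt,$$
and $\frac k2\sum_x\alpha_x\le1$ by Claim 5. So $\frac k2A$ lies in the convex hull of $\mathcal T$. The same holds for $\frac k2B$. ∎

**Claim 7.** *With probability at least $1-\delta$, the list $W'$ produced by the round satisfies, for all nonnegative $a$ and $b$,*
$$|e_{W'}(a,b)-e_W(a,b)|\le\frac{C\log^2(m/\delta)}{\sqrt k}\;e_W(a,b).$$

*Proof.* By homogeneity, we may assume $e_W(a,b)=1$; the case $e_W(a,b)=0$ is trivial. The left side is then $\frac2k|\langle\sigma,z\rangle|$, with $z$ as in Claim 6. Reversing all signs does not change it, so we may treat the signs as independent. Note that $\|z\|_1\le k/2$.

If $\hat\theta$ is the average of $n$ independent Bernoulli$(\theta)$ variables, then
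$$\mathbb P\big(|\sqrt{\hat\theta}-\sqrt\theta|\ge t\big)\le2e^{-nt^2}.$$
This follows from Chernoff's bound, since the binary relative entropy between $\theta'$ and $\theta$ is at least $(\sqrt{\theta'}-\sqrt\theta)^2$.

Put $t_j=2^{-j}\sqrt{\log4m}$. Given a vector in the convex hull of $\mathcal T$, sample $4^j$ elements of $\mathcal T$ according to its convex weights. By a union bound over the coordinates, some such sample has an average whose square root is within $t_j$ of the square root of the given vector, in every coordinate.

Let $\mathcal N_j$ be the set of all vectors
$$\Big(\sqrt{\min\{\theta',\theta''\}}-t_j\Big)_+^2,$$
where $\theta'$ and $\theta''$ are averages of $4^j$ elements of $\mathcal T$, and operations are coordinatewise. This set does not depend on $a$, $b$ or $\sigma$, and $|\mathcal N_j|\le m^{4\cdot4^j}$. By Claim 6, there is $z^{(j)}\in\mathcal N_j$ with
$$0\le\sqrt z-\sqrt{z^{(j)}}\le2t_j.$$
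Hence $0\le z-z^{(j)}\le4t_j\sqrt z$, and
$$\|z-z^{(j)}\|_2\le3t_j\sqrt k. \tag{5}$$
Also $z^{(0)}=0$, because $t_0\ge1$.

Let $J=\lceil\log_2m\rceil$. For $1\le j\le J$, the increment $z^{(j)}-z^{(j-1)}$ has norm at most $9t_j\sqrt k$. It is one of at most $m^{5\cdot4^j}$ fixed vectors. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ all such increments satisfy
$$|\langle\sigma,z^{(j)}-z^{(j-1)}\rangle|\le9t_j\sqrt k\,\sqrt{2\big(5\cdot4^j\log m+\log(2J/\delta)\big)}\le C\sqrt k\,\log\frac m\delta.$$
Finally, (5) gives $\|z-z^{(J)}\|_1\le3t_J\sqrt{km}\le3\sqrt k$. Summing over $j$ yields $|\langle\sigma,z\rangle|\le C\sqrt k\log^2(m/\delta)$. ∎

*Proof of Proposition 2.* The output has at most $L/2+q\le L$ columns. Let $m_1>\dots>m_R>L/2$ be the list sizes at the starts of the rounds. Consecutive sizes differ by a factor of at least $8/5$.

Apply Claim 7 to round $i$ with $\delta/m_i$ in place of $\delta$. The conditional failure probabilities always sum to at most $\delta$. Since $k\ge m_i/(8D)$, the relative errors sum to at most
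$$C\sum_i\sqrt{\frac D{m_i}}\,\log^2\frac{m_i}\delta\le C'\sqrt{\frac DL}\,\log^2\frac L\delta\le\frac\epsilon4 .$$
After the scaling step, the list $W'$ therefore satisfies
$$(1-\epsilon)\,e_W(a,b)\le e_{W'}(a,b)\le e_W(a,b)\quad\text{for all }a,b\ge0.$$
Taking $a=b=\mathbf e_x$ shows that $r_x\le1$.

The appended columns contribute nothing to $e_Q(a,b)$ when $a$ and $b$ have disjoint supports. So (3) gives
$$(1-\epsilon)\operatorname{mmse}_W\le\operatorname{mmse}_Q\le\operatorname{mmse}_W.$$
The left side equals $\operatorname{mmse}_{W^{[\epsilon]}}$, and Lemma 1 completes the proof. ∎

**Claim 8.** *The truncation $\tilde W$ at level $\eta$ satisfies $W\preceq\tilde W$ and, for every $P_X$,*
$$I(P_X,\tilde W)-I(P_X,W)\le2\eta\log(q/\eta).$$

*Proof.* Let $B$ indicate that $(X,Y)$ falls on a removed entry. The channel $\tilde W$ outputs $Y$ if $B=0$ and reveals $X$ if $B=1$. In the latter case $Y$ can be regenerated from $X$. Thus $W$ is obtained by processing the output $\tilde Y$ of $\tilde W$.

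Each row loses mass at most $\eta\sum_w\bar w=\eta$, so $\mathbb P(B=1)\le\eta$. Therefore
$$H(X|Y)\le H(B)+H(X|Y,B)\le h_2(\eta)+\eta\log q+H(X|\tilde Y).$$
The claim follows since $h_2(\eta)\le\eta\log(e/\eta)$. ∎

*Proof of Theorem 3.* Since $\Lambda=qL\le L^2$, the quantity (4) is at most $CqL^{-1/2}\log^{5/2}(L/\delta)$. By Claim 8, Proposition 2 and (1), we have $W\preceq Q$, and the cost is at most
$$\epsilon\log q+\frac{2\log(qL)}L.$$
This bound also holds for the identity channel when $\epsilon>1$.

A round sorts the columns once for each pair $(x,x')$, and the list sizes decrease geometrically. This gives the running time. ∎

## VI. Proof of Theorem 4

Let $k=\lceil A\rceil$ and $n=\lfloor q/(k+1)\rfloor$. For large $q$ we have $48L\le n^{k+1}$. We use only $(k+1)n$ of the inputs. The others get probability zero and can be ignored, since restricting the input alphabet preserves $\preceq$.

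Divide the inputs into parts $\mathcal X_0,\dots,\mathcal X_k$ of size $n$. A *transversal* is a set with exactly one input from each part. On input $x$, the channel $W$ outputs a uniformly random transversal containing $x$. Let $P_X$ be uniform, so that $H(X|Y)=\log(k+1)$. Suppose that $Q\succeq W$ has at most $L$ outputs and cost $\gamma$.

**Supports.** The support of an output letter is the support of its column. For every set $T$ of inputs and every $x\in T$,
$$Q(\text{support}\subseteq T\,|\,x)\ge W(\text{support}\subseteq T\,|\,x). \tag{6}$$
To see this for a proper subset $T$, let $u$ be uniform on the complement of $T$. Take $p=t\mathbf e_x+(1-t)u$ and $f=\mathbf e_x$. As $t\to0$,
$$\frac{\operatorname{mmse}_W(f;p)}t=\sum_w\frac{(1-t)w_x\langle u,w\rangle}{tw_x+(1-t)\langle u,w\rangle}\longrightarrow W(\text{support}\not\subseteq T\,|\,x).$$
The same holds for $Q$, so (6) follows from Lemma 1.

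Let $x'\ne x$ lie in the same part as $x$, and apply (6) with $T$ the complement of $\{x'\}$. The right side is $1$. Hence every support of $Q$ meets each part at most once.

Call a letter of $Q$ *full* if its support is a transversal. A letter that is not full has posterior entropy at most $\log k\le\log(k+1)-\frac1{k+1}$. Such letters therefore have total probability at most $(k+1)\gamma$.

By Markov's inequality, some $x\in\mathcal X_0$ lies in at most $3L/n$ supports and satisfies
$$\theta:=Q(\text{not full}\,|\,x)\le3(k+1)^2\gamma.$$

**A sparse distribution.** Send this $x$ through $Q$, extend the support of the output to a transversal by a fixed rule, and delete $x$. This defines a distribution $\mu$ on $\mathcal X_1\times\dots\times\mathcal X_k$ with at most $3L/n$ atoms. Let $\nu$ be the uniform distribution on this product.

By (6), every box $B=T_1\times\dots\times T_k$ satisfies $\mu(B)\ge\nu(B)-\theta$. Any functions $\xi_j:\mathcal X_j\to\{\pm1\}$ partition the product into $2^k$ boxes. Since $\mu$ and $\nu$ have equal total mass,
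$$\Big|\sum_y(\mu-\nu)(y)\prod_{j=1}^k\xi_j(y_j)\Big|\le2^{k+1}\theta=:\theta'. \tag{7}$$
If $\theta'>1/8$ we are done, because $q\le\sqrt L$. So assume $\theta'\le1/8$.

**Discrepancy.** For $v\in\mathcal X_1$, let $d_v$ be the restriction of $\mu-\nu$ to the slice $\{y_1=v\}$. Taking $\xi_2=\dots=\xi_k=1$ in (7) shows that the first marginal of $\mu$ is within $1/8$ of uniform in $\ell_1$. So at most $n/4$ slices have $\mu$-mass below $1/(2n)$. Also, at most $n/4$ slices contain more than $s=12L/n^2$ atoms.

In each of the remaining slices, of which there are at least $n/2$, the atoms have $\mu$-mass at least $1/(2n)$. Their $\nu$-mass is at most $sn^{-k}\le1/(4n)$. By the Cauchy–Schwarz inequality,
$$\|d_v\|_2\ge\frac1{4n\sqrt s}.$$

Choose $\xi_2,\dots,\xi_k$ uniformly at random, and put $S_v=\sum_yd_v(y)\prod_{j\ge2}\xi_j(y_j)$. This is a multilinear polynomial of degree $k-1$ in independent signs, with $\mathbb ES_v^2=\|d_v\|_2^2$. Bonami's inequality [25] gives $\mathbb ES_v^4\le9^{k-1}(\mathbb ES_v^2)^2$. By Hölder's inequality, $\mathbb E|S_v|\ge3^{1-k}\|d_v\|_2$.

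Taking $\xi_1(v)$ to be the sign of $S_v$ in (7), we obtain
$$\theta'\ge\sum_v\mathbb E|S_v|\ge\frac{3^{1-k}\,n}{8\sqrt{12L}}.$$
Since $\theta'\le3\cdot2^{k+1}(k+1)^2\gamma$, the theorem follows. ∎

## VII. A Channel Degrading Algorithm

For degrading, we sample columns and then add a small amount of noise. The noise must absorb the sampling error even in directions where $W$ carries almost no information. For this reason we sample by leverage scores.

Let $\pi$ be the random vector that equals $w/\bar w$ with probability $\bar w$. Then $\sum_x\pi_x=q$ and $\mathbb E\pi=\mathbf 1$. Put
$$\Sigma=\mathbb E\,\pi\pi^{\mathsf T},\qquad\|v\|^2=v^{\mathsf T}\Sigma v,\qquad\ell(\pi)=\pi^{\mathsf T}\Sigma^{+}\pi,$$
where $\Sigma^+$ is the pseudoinverse. Then $\mathbb E\ell(\pi)=\rho$, the rank of $\Sigma$.

Given $0<\eta\le1/8$ and a sufficiently large constant $C_2$, let
$$m=\Big\lceil C_2\,\frac{q^2}{\eta^2}\Big(q\log\frac q\eta+\log\frac1\delta\Big)\Big\rceil .$$
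The algorithm has three steps.

1. Draw $\pi_1,\dots,\pi_m$ independently, choosing $w/\bar w$ with probability $\bar w\,\ell(w/\bar w)/\rho$. Set $\omega_i=\rho/(m\,\ell(\pi_i))$.
2. Form the columns $(1-4\eta)\,\omega_i(\pi_i+\eta\mathbf 1)$.
3. Append one column $z$ so that all columns sum to $\mathbf 1$, and call the result $Q$. If $z$ has a negative entry, return a channel with a single output instead.

**Theorem 9.** *Let $W$, $P_X$ and $0<\gamma\le1$ be given, and take $\eta=c\gamma/\log(q/\gamma)$ for a sufficiently small $c$. The algorithm runs in polynomial time and returns a channel with*
$$O\Big(\frac{q^3}{\gamma^2}\log^3\frac q{\gamma\delta}\Big)$$
*outputs. With probability at least $1-\delta$, we have $Q\preceq W$ and $I(P_X,W)-I(P_X,Q)\le\gamma$.*

*Proof.* Write $\hat{\mathbb E}\phi=\sum_i\omega_i\phi(\pi_i)$. This is an unbiased estimate of $\mathbb E\phi(\pi)$. For a vector $v$ and a distribution $p$, abbreviate $g=\langle v,\pi\rangle$ and $s=\langle p,\pi\rangle$. Since $0\le s\le q$ and $\mathbb Es=1$, we have $\|p\|^2\le q$. For $p$ and $v$ as in the definition of $\chi_W$, we also have
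$$\chi_W(v;p)=\mathbb E\frac{g^2}s\ge\frac{\|v\|^2}q. \tag{8}$$

By the Cauchy–Schwarz inequality, $g^2\le\ell(\pi)\|v\|^2$. For $v=\mathbf 1/q$ we have $g=1$ and $\|v\|=1$, so $\ell(\pi)\ge1$. Hence
$$\omega_i\le\frac qm,\qquad\omega_ig_i^2\le\frac qm\|v\|^2. \tag{9}$$

Define
$$h(w)=\sum_xP_X(x)w_x\log\frac{\langle P_X,w\rangle}{P_X(x)w_x}.$$
This function is homogeneous, lies between $0$ and $\langle P_X,w\rangle\log q$, and satisfies $H(X|Y)=\sum_wh(w)$.

We claim that, with probability at least $1-\delta$, the following hold for all $v\in\mathbb R^q$ and all distributions $p$:
$$|\hat{\mathbb E}g-\mathbb Eg|\le\frac{\eta}{2\sqrt q}\|v\|, \tag{10}$$
$$\hat{\mathbb E}\frac{g^2}{s+\eta}\le\mathbb E\frac{g^2}{s+\eta/2}+\frac{2\eta}q\|v\|^2, \tag{11}$$
$$\hat{\mathbb E}h(\pi+\eta\mathbf 1)\le\mathbb Eh(\pi+\eta\mathbf 1)+\eta\log q. \tag{12}$$
We work modulo the kernel of $\Sigma$ and normalize to $\|v\|=1$.

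For (10), fix $v$. By (9), the terms $\omega_ig_i$ are bounded by $q/m$, and their second moments sum to at most $q/m$. By Bernstein's inequality, a deviation of $\eta/(4\sqrt q)$ has probability at most $2\exp(-c\eta^2m/q^2)$. A $1/2$-net of at most $5^q$ unit vectors then gives (10).

For (11), fix $v$ and $p$, and put $\lambda=\eta m/(2q)$. By (9), $a_i=\lambda\omega_ig_i^2\le\eta/2$. The inequality $e^t\le1/(1-t)$ for $t<1$ gives
$$\exp\Big(\frac{a_i}{s_i+\eta}\Big)\le1+\frac{a_i}{s_i+\eta/2}.$$
Take expectations, multiply over $i$, and apply Markov's inequality. We find that $\hat{\mathbb E}[g^2/(s+\eta)]$ exceeds $\mathbb E[g^2/(s+\eta/2)]+\eta/q$ with probability at most
$$e^{-\lambda\eta/q}=\exp(-\eta^2m/(2q^2)).$$
By (9), $\hat{\mathbb E}g^2\le q\|v\|^2$ always holds. So both averages are $Cq^2/\eta^2$-Lipschitz, in $v$ for the norm $\|\cdot\|$ and in $p$ for the maximum norm. A net of mesh $c(\eta/q)^3$ has $(q/\eta)^{O(q)}$ points and gives (11).

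For (12), each term lies between $0$ and $2q^2(\log q)/m$, and their means sum to at most $2\log q$. Bernstein's inequality again bounds the failure probability by $\exp(-c\eta^2m/q^2)$. The choice of $m$ now proves the claim.

Assume (10)–(12). Applying (10) to $\mathbf e_x$ and to $\mathbf 1/q$ gives $1\le\hat{\mathbb E}(\pi_x+\eta)\le1+2\eta$. Therefore
$$2\eta\le z_x\le4\eta,$$
and $Q$ is a channel. If $\sum_xv_x=0$, then $\mathbb Eg=0$ and $\langle v,z\rangle=-(1-4\eta)\hat{\mathbb E}g$. By (8), (10) and (11),
$$\chi_Q(v;p)=(1-4\eta)\,\hat{\mathbb E}\frac{g^2}{s+\eta}+\frac{\langle v,z\rangle^2}{\langle p,z\rangle}\le\Big[(1-4\eta)(1+2\eta)+\frac\eta8\Big]\chi_W(v;p)\le\chi_W(v;p).$$
Lemma 1 gives $Q\preceq W$.

It remains to bound the cost. By (12) and $h(z)\le4\eta\log q$,
$$H(X|Z)\le\mathbb Eh(\pi+\eta\mathbf 1)+5\eta\log q.$$
The columns $(w+\eta\bar w\mathbf 1)/(1+\eta)$ describe a channel that replaces $Y$ by an independent letter with probability $\eta/(1+\eta)$. Conditioning on whether this happened gives
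$$\mathbb Eh(\pi+\eta\mathbf 1)\le(1+\eta)\big(H(X|Y)+\eta\log q+h_2(\eta)\big).$$
The cost is thus at most $C\eta\log(q/\eta)\le\gamma$. ∎

## VIII. Applications

### A. Density Evolution

A *gate* of arity $d$ is a conditional distribution $K(x_1,\dots,x_d,o\,|\,x)$. Given channels $V_1,\dots,V_d$, the channel $K[V_1,\dots,V_d]$ acts as follows. On input $x$, it draws $(x_1,\dots,x_d,o)$ from $K$ and sends each $x_j$ independently through $V_j$. Its output is $(y_1,\dots,y_d,o)$. A gate of arity zero is an explicitly given channel. The map $V\mapsto V^{[\epsilon]}$ is a gate of arity one.

Write $V\preceq_\tau V'$ if $I(M;Y)\le I(M;Y')+\tau$ for every $(M,X)$. The slacks $\tau$ add under transitivity. The next lemma is the usual tensorization argument; compare [16], [17].

**Lemma 10.** *If $V_j\preceq_{\tau_j}V_j'$ for each $j$, then $K[V_1,\dots,V_d]\preceq_{\tau_1+\dots+\tau_d}K[V_1',\dots,V_d']$.*

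*Proof.* Replace one channel at a time. When replacing $V_j$, let $R$ consist of $o$ and the other outputs. Then $I(M;R,Y_j)=I(M;R)+I(M;Y_j|R)$. Given $R$, the variables $M-X_j-Y_j$ form a Markov chain whose last link is $V_j$. Apply the hypothesis for each value of $R$. ∎

A *recursion* defines channels $V_1,\dots,V_s$ on $q$ inputs, each by applying a gate to earlier ones. Channels may be reused, so the corresponding tree can have exponential size. Let $V_j^\epsilon$ be the channels obtained when the map $V\mapsto V^{[\epsilon]}$ is applied after every gate.

**Theorem 11.** *Fix $d\ge2$. Given a recursion with gates of arity at most $d$, and $0<\epsilon,\tau<1$, one can compute channels $Q_1,\dots,Q_s$ such that, with probability at least $1-\delta$,*
$$V_j\preceq Q_j\preceq_\tau V_j^\epsilon\qquad\text{for all }j.$$
*The running time is polynomial in the total size of the gate tables, $1/\epsilon$, $\log(1/\tau)$ and $\log(1/\delta)$.*

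*Proof.* Choose $\eta$ so that $\kappa=2\eta\log(q/\eta)\le\tau d^{-s}$, with $\log(1/\eta)=O(s+\log(q/\tau))$. At step $j$, apply the gate to the channels $Q_i$ already computed, obtaining a channel $R_j$. Truncate it at level $\eta$ to get $\tilde R_j$. Then apply Proposition 2, with failure probability $\delta/s$, to get $Q_j$.

Since (4) depends only on the logarithm of the range, a polynomial $L$ makes it at most $\epsilon$. By Claim 8, (2) and Lemma 10,
$$R_j\preceq\tilde R_j\preceq Q_j\preceq\tilde R_j^{[\epsilon]}\preceq_\kappa R_j^{[\epsilon]}.$$
Induction with Lemma 10 gives $V_j\preceq Q_j$. It also gives $Q_j\preceq_{\tau_j}V_j^\epsilon$ with $\tau_j\le\kappa(1+d+\dots+d^{j-1})\le\tau$. ∎

For example, fix the degree distribution of an LDPC ensemble over $\mathbb F_q$, used on a channel $W$. One iteration of belief propagation is a gate of bounded arity. The gate draws the degrees, the edge labels and the neighboring code symbols, and $o$ contains the degrees, the labels and the output of $W$. Revealing the input after this gate amounts to replacing $W$ by $W^{[\epsilon]}$.

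Let $H_t(W)$ be the conditional entropy of a code symbol given its depth-$t$ computation tree. Theorem 11 yields a number $\hat H$ with
$$H_t(W^{[\epsilon]})-\tau\le\hat H\le H_t(W),$$
in time polynomial in $q$, $|\mathcal Y|$, $t$, $1/\epsilon$, $\log(1/\tau)$ and $\log(1/\delta)$.

### B. Polar Codes for Large Alphabets and Memory

Consider a stationary finite-state process with transition law $P(x_j,y_j,s_j\,|\,s_{j-1})$, where $X_j\in\mathbb Z_r$ and $S_j\in\mathcal S$. No mixing assumption is needed. Let $N=2^n$, let $U^N$ be Arıkan's transform of $X^N$, and put
$$H_i=H(U_i\,|\,U^{i-1},Y^N).$$
Taking $Y$ constant covers the entropies $H(U_i|U^{i-1})$ as well.

**Theorem 12.** *Let $0<\gamma\le1$.*

1. *Given $i$ and a random string common to all indices, one can compute numbers $\underline H_i$ and $\overline H_i$ in time polynomial in $r$, $|\mathcal S|$, $|\mathcal Y|$, $\log N$, $1/\gamma$ and $\log(1/\delta)$. With probability at least $1-\delta$,*
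$$\underline H_i\le H_i\le\overline H_i\ \text{ for all }i,\qquad\frac1N\sum_i(\overline H_i-\underline H_i)\le\gamma.$$
2. *In time polynomial in the same parameters and $N$, one can compute numbers $\hat H_i$ such that, with probability at least $1-\delta$,*
$$\hat H_i\le H_i\le(1+\gamma)\hat H_i+2^{-N}\quad\text{for all }i.$$

*Proof.* As in [4], [10], take triples $T=(A,S,S')$ of a symbol and two states as channel inputs. Thus $q=r|\mathcal S|^2$.

Let $P$ be a distribution on triples whose two state marginals are equal, and let $V$ be a channel on triples. The pair $(P,V)$ defines a stationary process as follows. The triples $T_1,T_2,\dots$ form a Markov chain in which each starts in the state where the previous one ended. The observations $O_j$ are obtained by sending the $T_j$ independently through $V$. The given process has this form, with $A_j=X_j$ and $O_j=Y_j$.

One polarization step combines adjacent terms and keeps their two outer states:

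- The minus process has symbols $A_{2j-1}+A_{2j}$ and observations $(O_{2j-1},O_{2j})$.
- The plus process has symbols $A_{2j}$ and observations $(O_{2j-1},O_{2j},A_{2j-1}+A_{2j})$.

These are again of the above form, say $(P^\pm,V^\pm)$. The distributions $P^\pm$ depend only on $P$. Moreover, $V^\pm=K^\pm[V,V]$, where the gate $K^\pm$ draws the two old triples given the new one and depends only on $P$. After the $n$ steps leading to index $i$, we have $H(A|O)=H_i$.

Let $G_m(P,V)=H(A_1,\dots,A_m\,|\,O_1,\dots,O_m)$. The chain rule gives
$$G_{2m}(P,V)=G_m(P^-,V^-)+G_m(P^+,V^+). \tag{13}$$
Next, if $V\preceq V'$, then
$$0\le G_m(P,V)-G_m(P,V')\le m\big(I(P,V')-I(P,V)\big). \tag{14}$$
To prove (14), replace one observation at a time, and condition on the other observations $R$. Apply (2) with $M=(A_1,\dots,A_m)$. The change at position $j$ lies between $0$ and $\mathbb E\,\Delta(P_{T_j|R})$. By concavity, the latter is at most $\Delta(P)$.

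For part 1, follow the recursion from the root to index $i$. At each of its $n+1$ nodes, upgrade the current channel by Theorem 3, with cost at most $\gamma'=\gamma/(2n+2)$ and failure probability $\delta/(4N)$. Let $\underline H_i$ be the final value of $H(A|O)$. Obtain $\overline H_i$ in the same way from Theorem 9, using the distribution $P$ of the current node.

Use one independent block of the random string for each level. The channel entering a node is independent of that level's block. A union bound over the $2N-1$ nodes and the two runs shows that all approximations succeed with probability at least $1-\delta$. Lemma 10 then gives $\underline H_i\le H_i\le\overline H_i$.

For either run, consider the sum of $G_{N/2^l}$ over the $2^l$ nodes at level $l$. By (13), a polarization step preserves this sum. By (14), the approximations at one level change it by at most $N\gamma'$. It starts at $\sum_iH_i$ and ends at $\sum_i\underline H_i$ or $\sum_i\overline H_i$. Hence the total gap is at most $2(n+1)N\gamma'=N\gamma$.

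For part 2, apply Theorem 11 to the recursion leading to each $i$, with $\epsilon=\gamma/(4N)$, $\tau=2^{-N-1}$ and failure probability $\delta/N$. Let $\hat H_i$ be the resulting value of $H(A|O)$. Then $\hat H_i\le H_i$.

The tree of this recursion has fewer than $2N$ gates. With probability at least $(1-\epsilon)^{2N}\ge1-\gamma/2$, independently of the process, none of them reveals its input. So $\hat H_i\ge(1-\gamma/2)H_i-\tau$, which gives the claim. ∎

The error probability of successive cancellation decoding on an index set $\mathcal A$ is at most $\sum_{i\in\mathcal A}H_i$. Choose $\mathcal A$ to consist of the indices with the smallest $\hat H_i$. By part 2, this sum is then at most $1+\gamma$ times its minimum over all sets of the same size, plus $N2^{-N}$. Thus the construction remains accurate for exponentially small error probabilities, in time polynomial in the alphabet size and the number of states.
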